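\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MS}{\mathbb M}
\newcommand{\cf}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof that the $L_1$ Dirichlet spectrum is $\left[\frac12,1\right]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shulga's theorem that the one-dimensional Dirichlet spectrum for the $L_1$ norm is $[1/2,1]$, or equivalently that the Minkowski spectrum is $[1/4,1/2]$. We allow partial quotients of both signs and work with finite words, which are produced by a Euclidean algorithm. The only outside result used is Minkowski's convex body theorem.
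\end{abstract}

\maketitle

\section{Introduction}

For an irrational number $\alpha$ and $t>0$, put
$$
\Lambda_\alpha=\{(q,q\alpha-p):p,q\in\Z\},\qquad
N_t(q,\xi)=\frac{|q|}{t}+t|\xi|,\qquad
\lambda_\alpha(t)=\min_{e\in\Lambda_\alpha\setminus\{0\}}N_t(e).
$$
The Dirichlet constant of $\alpha$ for the $L_1$ norm is $d^{[1]}(\alpha)=\limsup_{t\to\infty}\lambda_\alpha(t)$. Normalizing by the critical determinant $1/2$ of this norm, one obtains the Dirichlet spectrum
$$
\mathbb D^{[1]}=\left\{\tfrac12\,d^{[1]}(\alpha)^2:\alpha\in\R\setminus\Q\right\}.
$$

A second spectrum comes from Minkowski's diagonal continued fraction \cite{Min}. Let $Q_0<Q_1<\cdots$ be the denominators of the reduced fractions $P/Q$ with $|\alpha-P/Q|<1/(2Q^2)$, and let $E_n$ be the distance from $Q_n\alpha$ to the nearest integer. Let $\mu_\alpha$ be the piecewise linear function with vertices $(Q_n,E_n)$. The Minkowski constant and the Minkowski spectrum are
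$$
\mathfrak m(\alpha)=\limsup_{x\to\infty}x\mu_\alpha(x),\qquad
\MS=\{\mathfrak m(\alpha):\alpha\in\R\setminus\Q\}.
$$

Moshchevitin \cite{Mos} introduced $\MS$ and found that its least and greatest elements are $1/4$ and $1/2$. Andersen and Duke \cite{AD} studied Dirichlet constants for all strongly symmetric norms. The two spectra above were determined by Shulga \cite[Theorem 1.1]{Sh}, and the purpose of this paper is to give a simpler proof of that result.

\begin{theorem}[Shulga]\label{thm:main}
One has
$$
\mathbb D^{[1]}=\left[\frac12,1\right]
\qquad\text{and, equivalently,}\qquad
\MS=\left[\frac14,\frac12\right].
$$
\end{theorem}

\begin{remark}
The paper \cite{Sh} also estimates the Hausdorff dimension of the level sets of $\mathfrak m$. We do not treat those further results.
\end{remark}

We keep the general plan of \cite{Sh}. A parameter $s$ is written as a sum of two continued fractions, the two expansions are placed back to back, and the resulting blocks are joined by large separators. The use of such sums to find intervals in spectra goes back to Hall \cite{Hall}, and sums with large partial quotients go back to Cusick \cite{Cus}.

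The difficulty is to show that no position in a block contributes more than its centre. In \cite{Sh} this rests on the decomposition algorithm of \cite{ShC}, on the growth estimates of Gayfulin and Nesharim \cite{GN} for that algorithm, and on three lemmas proved in an appendix of polynomial inequalities. A further argument truncates the infinite blocks.

We need none of these ingredients. Partial quotients of both signs let us round to the nearest integer at one early step, which halves the error and leaves enough room for crude bounds. The decomposition then follows from a short induction (Lemma \ref{lem:euclid}). The two positions next to the centre are compared directly with the centre, using only that $\tau+1/\tau$ increases for $\tau\ge1$ (Lemma \ref{lem:neighbour}). Finally, we decompose only rational numbers, so all blocks are finite from the start.

\section{Preliminaries}

Subsection \ref{sub:mink} reduces Theorem \ref{thm:main} to a construction. Subsection \ref{sub:signed} relates $\lambda_\alpha$ to signed continued fractions, and Subsection \ref{sub:sum} supplies the decomposition into a sum.

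\subsection{Minkowski spectrum and Dirichlet spectrum}\label{sub:mink}
The following facts are known. For the bounds see \cite{AD,Mos}. The identity is stated in \cite{MS} and proved in \cite{Sh}, and the description of shortest vectors behind it is due to Minkowski \cite{Min}. We include a proof for completeness.

\begin{proposition}\label{prop:basic}
Every irrational $\alpha$ satisfies $1\le d^{[1]}(\alpha)^2\le2$ and $\mathfrak m(\alpha)=\frac14d^{[1]}(\alpha)^2$.
\end{proposition}

\begin{proof}
The set $\{N_t<\lambda\}$ has area $2\lambda^2$, so $\lambda_\alpha(t)^2\le2$ by the convex body theorem. Since $N_t(e)\to\infty$ as $t\to\infty$ for each non-zero $e\in\Lambda_\alpha$, the shortest vector changes at arbitrarily large $t$. At such a moment there are two independent shortest vectors $e,f$, and $1\le|\det(e,f)|\le N_t(e)N_t(f)=\lambda_\alpha(t)^2$. This proves the bounds.

For $t>\sqrt2$, a shortest vector $(q,\xi)$ is primitive, has $q\ne0$, and satisfies $4|q\xi|\le N_t(q,\xi)^2\le2$. As $q\xi$ is irrational, $|q\xi|<1/2$, so $(|q|,|\xi|)$ is one of the points $(Q_n,E_n)$. Hence
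\begin{equation}\label{eq:envelope}
\lambda_\alpha(t)=\min_{x\ge Q_0}\left(\frac xt+t\mu_\alpha(x)\right)\qquad(t>\sqrt2).
\end{equation}
Conversely, the lattice vector $e=(Q_n,\pm E_n)$ is shortest at $t=\sqrt{Q_n/E_n}>\sqrt2$. Indeed, with $r=\sqrt{Q_nE_n}$, every lattice vector $f$ independent of $e$ satisfies $1\le|\det(e,f)|\le rN_t(f)$, so $N_t(f)\ge1/r>2r=N_t(e)$. By \eqref{eq:envelope}, the graph of $\mu_\alpha$ therefore has a supporting line at every vertex. Thus $\mu_\alpha$ is convex, and its slopes are negative and tend to $0$.

If $x\mu_\alpha(x)\le m$ for all large $x$, then taking $x=t\sqrt m$ in \eqref{eq:envelope} gives $\lambda_\alpha(t)^2\le4m$ for all large $t$. In the other direction, a large $x$ on a segment of slope $-1/t^2$ attains the minimum in \eqref{eq:envelope}. Hence $4x\mu_\alpha(x)\le\lambda_\alpha(t)^2$, where $t\to\infty$ with $x$. The identity follows.
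\end{proof}

\subsection{Signed continued fractions and the function $\Phi$}\label{sub:signed}
A \emph{digit} is an integer $a$, of either sign, with $|a|\ge3$. A \emph{word} is a finite or infinite sequence of digits. For every digit $a$, the map $z\mapsto1/(a-z)$ sends $I=[-\frac12,\frac12]$ into itself with Lipschitz constant at most $4/25$. So every word defines a number
$$
\cf{a_1,a_2,\ldots}=\cfrac{1}{a_1-\cfrac{1}{a_2-\cdots}}\in I,
$$
where the empty word gives $0$. For a non-empty word this number has the sign of $a_1$, and
\begin{equation}\label{eq:size}
\frac1{|a_1|+\frac12}\le|\cf{a_1,a_2,\ldots}|\le\frac1{|a_1|-\frac12}.
\end{equation}

A \emph{cut} of a word is a position between two consecutive digits or at an end of the word. The cut that follows the first $n\ge0$ digits has the two \emph{tails}
$$
x_n=\cf{a_n,\ldots,a_1},\qquad y_n=\cf{a_{n+1},a_{n+2},\ldots}.
$$
Its \emph{value} is $\Phi_n=\Phi(x_n,y_n)$, where
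$$
\Phi(x,y)=\frac{(1-|xy|)^2}{(1-xy)(1-|x|)(1-|y|)}\qquad(x,y\in I).
$$
The function $\Phi$ is symmetric and continuous. Put
$$
\Psi(x,y)=\frac{1-|xy|}{(1-|x|)(1-|y|)}=1+\frac{|x|}{1-|x|}+\frac{|y|}{1-|y|}.
$$
Then $\Psi$ increases with $|x|$ and $|y|$, and
\begin{equation}\label{eq:Psi}
\Phi(x,y)\le\Psi(x,y),\qquad\text{with equality if }xy\ge0.
\end{equation}

Up to a sign convention, $\Phi$ is the function $D_1$ of Andersen and Duke. The next lemma is a simple variant of the formulas in \cite[Theorem 6]{AD} and \cite[Theorem 1]{Mos}.

\begin{lemma}\label{lem:lattice}
For an infinite word, the number $\alpha=\cf{a_1,a_2,\ldots}$ is irrational, and there are $t_0<t_1<\cdots$ tending to infinity such that
\begin{enumerate}
\item[(i)] $\lambda_\alpha(t)^2\le\max(\Phi_{n-1},\Phi_n)$ for $t_{n-1}\le t\le t_n$;
\item[(ii)] $\lambda_\alpha(t_n)^2\ge\min(\Phi_n,4/\Phi_n)$ whenever $x_n,y_n>0$.
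\end{enumerate}
\end{lemma}

\begin{proof}
Define $e_n=(q_n,\xi_n)$ by $e_0=(0,1)$, $e_1=(1,\alpha)$ and $e_{n+1}=a_ne_n-e_{n-1}$. By induction, $e_n,e_{n+1}$ is a basis of $\Lambda_\alpha$, and
\begin{equation}\label{eq:basis}
q_n=x_nq_{n+1},\qquad \xi_{n+1}=y_n\xi_n,\qquad
1=q_{n+1}\xi_n-q_n\xi_{n+1}=q_{n+1}\xi_n(1-x_ny_n).
\end{equation}
The numbers $\xi_n\in\Z\alpha+\Z$ are non-zero and tend to $0$, so $\alpha$ is irrational. Since $|x_n|,|y_n|\le\frac12$, the numbers
$$
t_n=\left(\frac{|q_{n+1}|-|q_n|}{|\xi_n|-|\xi_{n+1}|}\right)^{1/2}
$$
increase to infinity. Write $x=|x_n|$, $y=|y_n|$ and $k=\bigl((1-x_ny_n)(1-x)(1-y)\bigr)^{-1/2}$. By \eqref{eq:basis}, the map $(q,\xi)\mapsto(q/t_n,t_n\xi)$ sends $e_n$ and $e_{n+1}$, up to the signs of their coordinates, to
$$
f=k\bigl(x(1-y),\,1-x\bigr)\qquad\text{and}\qquad g=k\bigl(1-y,\,y(1-x)\bigr).
$$
Both have coordinate sum $k(1-xy)=\sqrt{\Phi_n}$. Thus $N_{t_n}(e_n)=N_{t_n}(e_{n+1})=\sqrt{\Phi_n}$ for all $n$, and (i) follows because $N_t(e_n)$ is convex in $t$.

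If $x_n,y_n>0$, then all four coordinates of $e_n,e_{n+1}$ have the same sign by \eqref{eq:basis}. So $f,g$ is a basis of the rescaled lattice. A vector $if+jg$ with $i+j\ne0$ has $L_1$ norm at least $|i+j|\sqrt{\Phi_n}\ge\sqrt{\Phi_n}$. The remaining vectors are the multiples of $g-f=(1,-1)/\sqrt{\Phi_n}$. This proves (ii).
\end{proof}

\subsection{Sum decomposition of a rational number}\label{sub:sum}
We choose the digits of two continued fractions in turn. This idea comes from Shulga's algorithm \cite{ShC} for regular continued fractions, which terminates on rationals by \cite{GN}. We keep track of a bilinear equation between the two unknown tails, in the manner of Gosper's continued fraction arithmetic \cite{Gos}. Its constant term decreases like the remainder in the Fibonacci--Sylvester algorithm for Egyptian fractions.

\begin{lemma}\label{lem:euclid}
Let $A,B,C,D\in\Q$ satisfy
$$
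AB-CD=1,\qquad B>0,\qquad 0<|C|<\tfrac12,\qquad A>2|C|.
$$
Then there is a finite word $(a_1,\ldots,a_n)$, with $a_1=\sgn(C)\lceil A/|C|\rceil$ and $|a_i|>C^{-2}$ for $i\ge2$, such that $x=\cf{a_1,a_3,\ldots}$ and $y=\cf{a_2,a_4,\ldots}$ satisfy
\begin{equation}\label{eq:bilinear}
Ax+By=C+Dxy.
\end{equation}
\end{lemma}

\begin{proof}
Changing the signs of $C$, $D$ and all digits, we may assume that $C>0$. Fix a common denominator $M$ of $A,B,C,D$ and use induction on the positive integer $MC$. Let $a_1=\lceil A/C\rceil\ge3$. The substitution $x=1/(a_1-z)$ turns \eqref{eq:bilinear} into
$$
A'y+B'z=C'+D'yz,\qquad (A',B',C',D')=(a_1B-D,\ C,\ a_1C-A,\ B).
$$
The new coefficients lie in $\frac1M\Z$, and they satisfy $A'B'-C'D'=1$ and $0\le C'<C$.

If $C'=0$, take $n=1$ and $y=z=0$. Otherwise $A'=(1+C'B)/C>1/C$, so $A'/C'>C^{-2}>4$. The induction hypothesis then gives a solution $y=\cf{a_2,a_4,\ldots}$, $z=\cf{a_3,a_5,\ldots}$ with $a_2\ge A'/C'>C^{-2}$ and $|a_i|>(C')^{-2}>C^{-2}$ for $i\ge3$.
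\end{proof}

Let $S$ be the set of rationals in $(0,1)$ that are not of the form $1/k+2/l$ with $k,l\in\N$. The numbers of that form have countable closure, so $S$ is dense in $[0,1]$.

\begin{lemma}\label{lem:sum}
Every $s\in S$ can be written as
\begin{equation}\label{eq:sum}
s=\frac1{b-x}+\frac1{c-y},\qquad x=\cf{a_1,a_3,\ldots},\quad y=\cf{a_2,a_4,\ldots},
\end{equation}
with integers $2\le b\le c$ and a finite word $(a_1,\ldots,a_n)$ such that $|a_i|\ge c+2$ for $i\ge2$. Moreover, either $|a_1|\ge c+2$, or
\begin{equation}\label{eq:exception}
b=c=2,\qquad a_1=-3,\qquad s>\tfrac9{10}.
\end{equation}
\end{lemma}

\begin{proof}
Put $b=\lfloor1/s\rfloor+1\ge2$ and $B=bs-1$, so that $0<B\le s\le1/(b-1)$. Since $s\in S$, the number $b/B=1/(s-1/b)$ is not in $\frac12\Z$. Let $c$ be the integer nearest to it, and put $C=cB-b$. Then
$$
c\ge b(b-1)\ge b,\qquad 0<|C|<B/2<\tfrac12.
$$
After clearing denominators, \eqref{eq:sum} becomes \eqref{eq:bilinear} with $A=cs-1$ and $D=s$, and we have $AB-CD=1$. From
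$$
A-(c-b+1)B=(c-b)\bigl(1-(b-1)s\bigr)\ge0
$$
we get $A/|C|>2(c-b+1)\ge2$. From $bB\le b/(b-1)\le2$ we get
$$
C^{-2}>4/B^2\ge2b/B>2c-1.
$$
Lemma \ref{lem:euclid} therefore gives a solution with $|a_1|\ge2(c-b)+3$ and $|a_i|\ge2c\ge c+2$ for $i\ge2$.

If $c\ge2b-1$, then $|a_1|\ge c+2$. Otherwise $b(b-1)\le c\le2(b-1)$, which forces $b=c=2$. In that case $C=4s-4<0$, so either $a_1=-3$ or $|a_1|\ge4=c+2$. Also, the inequality $|C|<B/2$ then reads $s>9/10$.
\end{proof}

\section{Overview of the construction for Theorem \ref{thm:main}}

By Proposition \ref{prop:basic}, it remains to show that $d^{[1]}(\alpha)^2$ takes every value in $[1,2]$. There are three steps.
\begin{enumerate}
\item For $s\in S$, use Lemma \ref{lem:sum} to form the finite word
$$
W(s)=(\ldots,a_3,a_1,\ b+1,\ c+1,\ a_2,a_4,\ldots).
$$
We call the cut between $b+1$ and $c+1$ \emph{central}.
\item Show that the central cut has value $1+s$ and that no other cut has a larger value.
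\item Join the words $W(s_j)$ for a convergent sequence $s_j\in S$ by separators tending to infinity, and apply Lemma \ref{lem:lattice}.
\end{enumerate}
For example, $\frac{12}{25}=\cf{3,30}+\cf{7,318}$ and $W(\frac{12}{25})=(30,4,8,318)$. The word $W(\frac{23}{25})=(-211,-3,3,3,-29)$ is an instance of \eqref{eq:exception}.

\section{A bound for the function $\Phi$ at neighbouring cuts}

The next lemma compares the cuts on the two sides of a positive digit $a$.

\begin{lemma}\label{lem:neighbour}
Let $a\ge3$ and $u,v\in I$, and put $h(z)=(a-1-z)(1-|z|)$. If $h(v)\le h(u)$, and in particular if $|u|\le v$, then
$$
\Phi\left(u,\frac1{a-v}\right)\le\Phi\left(v,\frac1{a-u}\right).
$$
\end{lemma}

\begin{proof}
By the definition of $\Phi$, the left-hand side equals
$$
\frac{(a-v-|u|)^2}{(a-u-v)(1-|u|)(a-1-v)}=\frac{\tau+2+\tau^{-1}}{a-u-v},
\qquad\text{where }\ \tau=\frac{a-1-v}{1-|u|}>1.
$$
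The right-hand side is the same expression with $\tau'=(a-1-u)/(1-|v|)$ in place of $\tau$. The condition $h(v)\le h(u)$ says that $\tau\le\tau'$, which gives the inequality. If $|u|\le v$, then each factor of $h(v)$ is at most the corresponding factor of $h(u)$.
\end{proof}

\section{Cuts of the finite word}

\begin{theorem}\label{thm:cuts}
Let $s\in S$. The central cut of $W(s)$ has value $1+s$, and every cut of $W(s)$ has value at most $1+s$.
\end{theorem}

\begin{proof}
In the notation of Lemma \ref{lem:sum}, the central tails are $X=1/(b+1-x)$ and $Y=1/(c+1-y)$. They are positive, so \eqref{eq:Psi} and \eqref{eq:sum} give
$$
\Phi(X,Y)=\Psi(X,Y)=1+\frac1{b-x}+\frac1{c-y}=1+s.
$$
Put $\rho=1/(c+\frac32)$. By \eqref{eq:size} we have $X,Y\ge\rho$. On the other hand, a tail that is empty or begins with a digit of modulus at least $c+2$ has modulus at most $\rho$.

Suppose first that $|a_1|\ge c+2$. The cut before $b+1$ has tails $x$ and $1/(b+1-Y)$, and $|x|\le\rho\le Y$. By Lemma \ref{lem:neighbour} with $(a,u,v)=(b+1,x,Y)$, its value is at most $\Phi(Y,X)=1+s$. The cut after $c+1$ is handled in the same way, with $(a,u,v)=(c+1,y,X)$. At every other non-central cut both tails have modulus at most $\rho$, so the value is at most $\Psi(\rho,\rho)\le\Psi(X,Y)=1+s$.

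In the case \eqref{eq:exception} we have $\rho=2/7$, and the same argument covers all cuts except the two beside $a_1=-3$. At the cut before $a_1$, the left tail has modulus at most $2/7$, and the right tail $\cf{-3,3,\ldots}$ has modulus less than $1/3$. So the value is at most
$$
\Psi\left(\tfrac27,\tfrac13\right)=\tfrac{19}{10}<1+s.
$$
At the cut after $a_1$, Lemma \ref{lem:neighbour} still applies with $(a,u,v)=(3,x,Y)$. Indeed, $Y\ge\frac27$ and $-\frac12\le x<0$, so
$$
h(Y)\le h\left(\tfrac27\right)=\tfrac{60}{49}<\tfrac54\le2-|x|-x^2=h(x).
$$
Hence this cut also has value at most $1+s$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s\in[0,1]$. Choose $s_j\in S$ with $s_j\to s$, put $d_j=j+2$, and define the irrational number
$$
\alpha=\cf{d_1,W(s_1),d_2,W(s_2),d_3,W(s_3),\ldots}.
$$
Each cut of this infinite word, apart from the initial one, is a cut of exactly one block $W(s_j)$, possibly at an end of that block. Its tails in the infinite word are obtained from its tails in $W(s_j)$ by replacing the final empty tail $0$ with a continued fraction that begins with $d_j$ or $d_{j+1}$. By \eqref{eq:size}, that continued fraction has modulus less than $1/j$. Since the maps $z\mapsto1/(a-z)$ contract $I$, each tail changes by less than $1/j$. As $\Phi$ is uniformly continuous on $I^2$, the values of all cuts of $W(s_j)$ change by at most $\varepsilon_j$, where $\varepsilon_j\to0$.

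By Theorem \ref{thm:cuts}, the cuts in the $j$th block now have values at most $1+s_j+\varepsilon_j$. Lemma \ref{lem:lattice}(i) gives $d^{[1]}(\alpha)^2\le1+s$. The central cuts have positive tails, because these begin with positive digits, and their values tend to $1+s$. Lemma \ref{lem:lattice}(ii) gives
$$
d^{[1]}(\alpha)^2\ge\min\left(1+s,\frac4{1+s}\right)=1+s.
$$

Thus $d^{[1]}(\alpha)^2$ takes every value in $[1,2]$, including the endpoints. By Proposition \ref{prop:basic} it takes no other values, and it equals $4\mathfrak m(\alpha)$. Therefore $\mathbb D^{[1]}=[\frac12,1]$ and $\MS=[\frac14,\frac12]$.
\end{proof}

\end{document}
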